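\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\allowdisplaybreaks
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\CB}{\mathscr{C}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\cZ}{\mathsf{Z}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{n}}
\newcommand{\br}{\mathsf{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sh}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

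\begin{document}

\title[Logarithmic $(p,q)$ models in arbitrary genus]{The
Kazhdan--Lusztig-dual quantum group of logarithmic $(p,q)$ models in
arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Gainutdinov, Semikhatov, and Tipunin decomposed the $SL(2,\oZ)$
representation on the center of the quantum group $\g_{p,q}$ and matched
it with the generalized characters of the triplet algebra $\W_{p,q}$. We
extend their dimension formula and their decomposition to every genus
and every cohomological degree. The decomposition becomes a filtration,
which splits in genus one and in no higher genus. We show that the center
accounts for all torus amplitudes of $\W_{p,q}$. We also show that, for
every $(p,q)$, the equivalence with conformal blocks fails in all
sufficiently large genera. If $p$ or $q$ is a power of an odd prime, it
fails in every genus $g\geq3$.
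\end{abstract}

\maketitle

\section{Introduction}

Let $p_+,p_-\geq2$ be coprime. The chiral algebra of the logarithmic
$(p_+,p_-)$ model is the triplet algebra $\W=\W_{p_+,p_-}$ of
\cite{FGST3}. It is $C_2$-cofinite \cite{TW} and has the Virasoro minimal
model $\Vir$ as a quotient. A finite-dimensional quantum group
$\g=\g_{p_+,p_-}$ attached to $\W$ was studied in \cite{FGST}.
Theorem~1.1 of that paper states that the center of $\g$ has dimension
$\frac12(3p_+-1)(3p_--1)$, that it decomposes under $SL(2,\oZ)$ as
\begin{equation}\label{old}
R_{\mathrm{proj}}\ \oplus\ (R_{\boxbslash}\oplus R_{\boxslash})\ot\oC^2
\ \oplus\ R_{\min}\ot\oC^2\ot\oC^2,
\end{equation}
and that it is equivalent to the span $\cZ_{\mathrm{cft}}$ of the modular
transforms of the irreducible $\W$-characters. Here $R_{\min}$ is the
representation on the minimal-model characters. Behind this theorem is
the expectation that the quantum group computes the conformal blocks
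of~$\W$.

Both sides have versions in any genus. Let $\Gamma_g$ be the mapping
class group of a surface $\Sigma$ of genus $g\geq1$ with one boundary
circle. All representations of $\Gamma_g$ below are projective.

\textit{In conformal field theory}, $\Gamma_g$ acts on the space $\CB_g$
of genus-$g$ vacuum conformal blocks of $\W$ \cite{DGT1,DGT2}. The space
$\CB_1$ consists of all torus amplitudes.

\textit{For the quantum group}, $\Gamma_g$ acts on the $g$th tensor power
of the adjoint module, and hence on the derived block spaces
(cf.~\cite{Ly,LMSS})
\[
\cZ^n_g=\Ext^n_{\g}(\oC,\g^{\ot g}),\qquad n\geq0.
\]
The space $\cZ^0_1$ is the center and $\cZ^\bullet_1$ is the Hochschild
cohomology of~$\g$.

The roles of $p_+$ and $p_-$ are symmetric, and \textit{we assume that
$p_-$ is odd}. Let
\[
V_g(p)=\sum_{r=1}^{p-1}\Bigl(\frac{p}{2\sin^2(\pi r/p)}\Bigr)^{g-1}
\]
be the Verlinde number. We use Reshetikhin--Turaev representations
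$R_g^+$ of $SU(2)$ type and $R_g^-$ of $SO(3)$ type, of dimensions
$V_g(p_+)$ and $2^{-g}V_g(p_-)$. The product of the two underlying
modular categories has the $S$ and $T$ matrices of the minimal model
(see~\ref{sec:A}). Two further representations $\cI_g^\pm$ are
multiplicity spaces of projective modules (see~\ref{sec:filtration}). We
place these four spaces in degree~$0$. Finally, let $H=H_1(\Sigma,\oC)$
and
\[
\Phi_g^n=\oC^{n+1}\ot\bigoplus_{k\equiv g+n\ (\mathrm{mod}\ 2)}
{\textstyle\bigwedge^k}H,
\]
where $\Gamma_g$ acts trivially on $\oC^{n+1}$.

\begin{Thm}\label{thm:q}\mbox{}
\begin{enumerate}
\item\label{c:filt} The graded space $\cZ_g^\bullet$ has a
$\Gamma_g$-stable filtration whose successive quotients, from bottom to
top, are
\begin{gather*}
\cI_g^+\ot\cI_g^-,\qquad
(\cI_g^+\ot R_g^-\oplus R_g^+\ot\cI_g^-)\ot\Phi_g^\bullet,\\
R_g^+\ot R_g^-\ot\Phi_g^\bullet\ot\Phi_g^\bullet.
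\end{gather*}
\item\label{c:dim} For $g\geq2$,
\begin{gather*}
\dim\cI_g^+=2^g\bigl(p_+^{3g-3}-2^{g-3}V_g(p_+)\bigr),\qquad
\dim\cI_g^-=p_-^{3g-3}-2^{g-3}V_g(p_-),\\
\dim\cZ_g^0=2^g\prod_{\pm}\bigl(p_\pm^{3g-3}+3\cdot2^{g-3}V_g(p_\pm)\bigr).
\end{gather*}
\item\label{c:split} For $g=1$, the filtration splits in every degree.
For $g\geq2$, it splits in no degree: the map of $\cZ_g^n$ onto the top
quotient has no equivariant section.
\end{enumerate}
\end{Thm}

Since $\Phi^0_1=\oC^2$, the case $g=1$, $n=0$ is \eqref{old}. The
factorization into three commuting actions found in \cite{FGST} thus
holds on the associated graded space in every genus, with two of the
actions passing through $Sp(2g,\oZ)$.

\begin{Thm}\label{thm:cft}\mbox{}
\begin{enumerate}
\item\label{c:one} Evaluation on the vacuum vector is an isomorphism
$\CB_1\to\cZ_{\mathrm{cft}}$. Hence the center of $\g$ is equivalent to
the space of all torus amplitudes of~$\W$.
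\item\label{c:higher} Suppose that $g\geq2p_--2$, or that $p_-$ is a
prime power and $g\geq3$. Then $\CB_g$ is not projectively equivalent to
any subrepresentation of $\g^{\ot g}$. In particular, it is not
equivalent to $\cZ^0_g$.
\end{enumerate}
\end{Thm}

The closest earlier results concern a single quantum $s\ell(2)$. Its
center was decomposed by Kerler \cite{Ke1,Ke2} at odd roots of unity and
in \cite{FGST1} at even ones. At odd roots, Ostrik \cite{Os} decomposed
the adjoint module, and Lachowska and Qi \cite{LQ} computed the
Hochschild cohomology and partly described its $SL(2,\oZ)$ action. Kerler
\cite{Ke3} conjectured that the product of the Reshetikhin--Turaev theory
with the Frohman--Nicas theory $\bigwedge H$ embeds in the nonsemisimple
theory; the matching relation between invariants of closed manifolds is
proved in \cite{CKS}. The idea of looking for $\bigwedge H$ is Kerler's,
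although the product appears here as a quotient. A nonsplit extension in
genus five is described in \cite{An}. Claim~\ref{c:one} of
Theorem~\ref{thm:cft} is a short consequence of
\cite{AM,TW,Na} and a counting argument used in \cite{AN}.

In Sec.~\ref{sec:groups}, we reduce the problem to one quantum $s\ell(2)$
(the calculation is in the Appendix). We describe its adjoint module
modulo projective modules in Sec.~\ref{sec:adjoint} and factor the
$\Gamma_g$ action in Sec.~\ref{sec:factor}. Theorem~\ref{thm:q} is proved
in Sec.~\ref{sec:blocks} and Theorem~\ref{thm:cft} in
Sec.~\ref{sec:cft}. The obstruction in higher genus is that $\CB_g$
contains the conformal blocks of the minimal model as a subrepresentation,
whereas $\g^{\ot g}$ does not.

\subsection*{Notation}
We write $[n]_t=(t^n-t^{-n})/(t-t^{-1})$ and
$\Delta(x)=x_{(1)}\ot x_{(2)}$. The adjoint action is
$h\triangleright x=h_{(1)}xS(h_{(2)})$, and $\one$ is the trivial module.
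The semisimple part of an operator $A$ is $A_s$.

\section{The quantum groups, their modules, and the mapping class group
action}\label{sec:groups}

This section collects the known facts that we use.

\subsection{One quantum $s\ell(2)$}
Let $Q$ be a root of unity of order $N\geq3$ and let $p$ be the order of
$Q^2$. Thus either $N=2p$, or $N=p$ is odd. We fix $Q^{1/2}$, taking it to
be a power of $Q$ when $N$ is odd. The Hopf algebra $U=U(Q)$ is defined by
\begin{gather*}
K^N=1,\quad E^p=F^p=0,\quad KE=Q^2EK,\quad KF=Q^{-2}FK,\quad
[E,F]=\tfrac{K-K^{-1}}{Q-Q^{-1}},\\
\Delta(K)=K\ot K,\quad\Delta(E)=E\ot1+K\ot E,\quad
\Delta(F)=F\ot K^{-1}+1\ot F.
\end{gather*}
Its ribbon element is
\begin{equation}\label{v}
v=K^{1+p}\sum_{m=0}^{p-1}\alpha_m(Q)F^mK^{-m}\mathsf{G}E^m,\qquad
\alpha_m(Q)=\frac{(Q-Q^{-1})^m}{[m]_Q!}\,Q^{\frac{m(m+3)}2},
\end{equation}
where $\mathsf{G}\in\oC[K]$ takes the value $Q^{n^2/2}$ at $K=Q^n$. We set
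$M=M'\ot M''=\Delta(v)(v^{-1}\ot v^{-1})$.

Let $L$ be $U$ with the adjoint action. For a module $X$, the action
gives a module map $\pi_X:L\to\End(X)=X\ot X^*$. Let $\omega\in U$ be the
cointegral and $\lambda\in U^*$ the left integral:
\[
x\omega=\omega x=\epsilon(x)\omega,\qquad
x_{(1)}\lambda(x_{(2)})=\lambda(x)1.
\]
Then $\epsilon(\omega)=0$, $\lambda(\omega)\neq0$, and $\lambda(xy)$ is a
nondegenerate invariant pairing on~$L$.

\subsection{Modules}\label{sec:modules}
We work with finite-dimensional $\oZ$-graded modules in which $E$ and $F$
have degrees $2$ and $-2$ and $K$ acts by $Q^n$ in degree $n$. Degrees
are also called weights. These modules include $L$. They form a ribbon
category whose twist is $v$ and whose braiding $\br$ has square $M$. We
let $X\sh j$ denote the product of $X$ with the one-dimensional module of
weight $pj$. The following facts are standard
\cite{Ke1,FGST1,FGST2,KS,CGP}.

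\begin{enumerate}
\item[(M1)] The simple modules are the $X_r\sh j$, where $1\leq r\leq p$
and $X_r$ has weights $r-1,r-3,\dots,1-r$. The twist of $X_r$ is
$\theta_r=Q^{p(r-1)+(r^2-1)/2}$. Its quantum dimension $d_r$ is nonzero
for $r<p$. Projective modules are injective, and $X_p$ is projective. For
$r<p$, the projective cover $P_r$ has the Loewy layers $X_r$,
$X_{p-r}\sh1\oplus X_{p-r}\sh{-1}$, $X_r$.

\item[(M2)] Up to projective summands, the $X_r$ with $r<p$ multiply by
the truncated Clebsch--Gordan rule. Moreover,
$X_r\ot X_{p-1}=X_{p-r}\oplus P_{p-r+2}\oplus P_{p-r+4}\oplus\cdots$, with
indices at most $p$ and $P_p=X_p$.

\item[(M3)] Let $I$ be the set of all $r\in\{1,\dots,p-1\}$ if $N$ is
even, and of the odd such $r$ if $N$ is odd. The nonsemisimple blocks of
$U$ are $e_rU$, $r\in I$. The block $e_rU$ has two simple ungraded
modules, $X_r$ and $X_{p-r}\sh1$, and all entries of its Cartan matrix
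equal~$2$. We set $\Pi=X_{p-1}\sh1$.

\item[(M4)] The nilpotent part $\nil$ of $v$ satisfies $\nil^2=0$. One
has $\nil x=0$ if and only if $x$ acts by zero on all nonprojective
simple modules.

\item[(M5)] For a simple ungraded module $X$, the space
$\Ext^n_U(\one,X)$ has dimension $n+1$ if $n$ is even and $X=\one$, or if
$n$ is odd and $X=\Pi$. It vanishes otherwise.
\end{enumerate}

\subsection{The mapping class group action}\label{sec:action}
Let $a_i,b_i,c_i$ be the Lickorish curves on $\Sigma$. The $a_i,b_i$ give
a symplectic basis of $H$, and $c_i$ has the class $a_{i+1}-a_i$. Set
$\kappa(z)=S(z_{(1)})\ot z_{(2)}$ and
\begin{equation}\label{ABC}
\begin{gathered}
A(x)=vx,\qquad B(x)=(\id\ot\lambda)\bigl(\kappa(v^{-1})(1\ot x)\bigr),\\
C(x\ot y)=(x\ot1)\,\kappa(v)\,(1\ot y).
\end{gathered}
\end{equation}
Let $A_i$ and $B_i$ act in the $i$th factor of $L^{\ot g}$, and $C_i$ in
factors $i$ and $i+1$. These module automorphisms represent the Dehn
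twists along $a_i,b_i,c_i$ in the Kerler--Lyubashenko TQFT. For odd $N$,
see \cite{Ly,DM}; for even $N$, the TQFT is provided by \cite{BD1,BD2}.
We use the following properties.

\begin{enumerate}
\item[(T1)] $ABA$ is proportional to $BAB$. Hence $B$ is conjugate to a
multiple of $A$.

\item[(T2)] Let $\mathcal H\subset\Gamma_g$ consist of the classes that
extend to the handlebody in which the $a_i$ bound discs. The TQFT assigns
the vector $\omega^{\ot g}$ to this handlebody, so its line is
$\mathcal H$-stable. We make the action of $\mathcal H$ linear by
requiring it to fix $\omega^{\ot g}$.

\item[(T3)] Cutting $\Sigma$ along the $a_i$ gives a disc with $2g$
holes. Let $G\subset\mathcal H$ be generated by the twists in this disc;
the twists around one or two holes suffice. Left and right multiplications
make $L^{\ot g}$ a $U^{\ot2g}$-module, on which $G$ acts by framed pure
braids. On a subquotient $\bigotimes_i(Y_i\ot Y_i'^{\,*})$, this is the
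usual action given by the ribbon structure. In particular, the eigenvalues
of each twist are among those of $v$.

\item[(T4)] For $g=1$, the center of $U$ is a semisimple representation,
on which $(ABA)^2$ is a scalar \cite{Ke1,Ke2,FGST1} (see also
\cite[Theorem~5.11]{LQ}; the various $Q$ of a given order are Galois
conjugate).
\end{enumerate}

\subsection{The quantum group $\g$}
Formulas \eqref{ABC} also make sense for $\g$, with the ribbon element of
\cite{FGST}. For $g=1$, $ABA$ is the Lyubashenko--Majid Fourier transform,
and the action on the center is that of \cite{FGST} up to scalar factors.
Let $Q_\pm=e^{i\pi p_\mp/p_\pm}$ and
\[
U_+=U(Q_+),\qquad U_-=U\bigl((-1)^{p_+}Q_-\bigr),
\]
with $Q_+^{1/2}=e^{i\pi p_-/2p_+}$. The respective values of $N$ are
$2p_+$ and $p_-$. The next statement is proved in the Appendix.

\begin{prop}\label{prop:product}
There is an isomorphism of augmented algebras $\g\cong U_+\ot U_-$. It
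identifies the module $\g^{\ot g}$ with $L_+^{\ot g}\ot L_-^{\ot g}$, and
each of $A_i,B_i,C_i$ with the tensor product of the corresponding
operators for $U_+$ and $U_-$.
\end{prop}

\section{The adjoint module modulo projective modules}\label{sec:adjoint}

\subsection{A semisimple quotient category}\label{sec:A}
By (M2), direct sums of simple and projective graded modules are closed
under tensor products. Let $\cA$ be the quotient of this category by the
morphisms that factor through a projective module. It is a semisimple
ribbon category with the simple objects $X_r\sh j$, $r<p$.

The $X_r$, $r\in I$, generate the usual modular category $\cV\subset\cA$,
of $SU(2)$ type for even $N$ and of $SO(3)$ type for odd $N$. The object
$\Pi$ is invertible in $\cA$: its power $\Pi^j$ is $\one\sh j$ for even
$j$ and $X_{p-1}\sh j$ for odd $j$. Since $H^3(\oZ,\oC^\times)=0$, the
subcategory $\mathcal P$ generated by the $\Pi^j$ is monoidally
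equivalent to $\oZ$-graded vector spaces.

By (M3), $\Pi$ has twist $1$, and the simple object
$X_r\ot\Pi=X_{p-r}\sh1$ has twist $\theta_r$. Hence the double braiding
between $\cV$ and $\mathcal P$ is trivial. The objects $X_r\ot\Pi^j$ are
simple and pairwise distinct. We can therefore regard
$\cV\boxtimes\mathcal P$ as a full braided subcategory of~$\cA$.

Let $L_\cV=\bigoplus_{r\in I}X_r\ot X_r^*$. Formulas \eqref{ABC} have
their usual meaning in $\cV$. Namely, $v$ is the twist, $\kappa(v^{\pm1})$
is obtained by applying the twist of $X_r^*\ot X_s$ or its inverse to
$\id_{X_r}\ot\id_{X_s}$, and $\lambda_\cV=\sum_rd_r\mathrm{tr}_{X_r}$ is
built from the quantum traces. The resulting operators
$A_\cV,B_\cV,C_\cV$ define the Reshetikhin--Turaev representations
\[
R_g(r)=\Hom_\cV(X_r,L_\cV^{\ot g}),\qquad R_g=R_g(1).
\]

For $U=U_\pm$, we obtain $R_g^\pm$. The simple objects of
$\cV_+\boxtimes\cV_-$ are labeled by the boxes $(r,r')$ of the Kac table
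with $r'$ odd. Their twists are $e^{2\pi i\Delta_{r,r'}}$, where
$\Delta_{r,r'}$ are the minimal-model weights, and the $S$ matrix is
proportional to $(-1)^{r+s}[rs]_{Q_+}[r's']_{Q_-}$. Thus, projectively,
\begin{equation}\label{Rmin}
R_1^+\ot R_1^-\cong R_{\min}.
\end{equation}

\subsection{The blocks of $L$}
Set $L_r=e_rL$. For odd $N$, the module structure of $L$ is known from
\cite{Os}. We need it for all $N$, together with the multiplication.

\begin{lemma}\label{lem:principal}
The module $L_1$ is the direct sum of a projective module and
\[
\Lambda=\oC e_1\oplus\oC\omega\oplus\Pi\oplus\Pi^{-1}.
\]
\end{lemma}

\begin{proof}
By (M3), the bimodule $e_1U$ has each $Y\ot Y'^{\,*}$ with
$Y,Y'\in\{\one,\Pi\}$ twice as a composition factor. The module
$\Pi\ot\Pi^*$ is the sum of $\one$ and a projective module with no
invariants. Projective subquotients split off. Hence $L_1$ is the sum of a
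projective module with no invariants and a module $L'$ that has four
ungraded composition factors $\one$ and four factors~$\Pi$.

The quantum trace $L_1\to P_1\ot P_1^*\to\one$ is nonzero and factors
through a projective module. It therefore lifts to a surjection
$L_1\to P_1$, and $P_1$ is a summand of $L'$. The invariants $e_1,\omega$
pair nondegenerately with the invariant functionals $\epsilon,\lambda$,
so they span a further summand.

What remains has two composition factors $\Pi$, and it is semisimple by
(M1). The weights of $L$ are even and lie in $[2-2p,2p-2]$, so each of the
two summands is $X_{p-1}\sh{\pm1}$. Both signs occur because $L_1$ is
self-dual.
\end{proof}

For $r\in I$, consider the algebra
$T_r=\End(X_r)\ot e_1U=X_r\ot L_1\ot X_r^*$ and the map
\[
\Psi_r:L\to T_r,\qquad x\mapsto\pi_{X_r}(x_{(1)})\ot e_1x_{(2)}.
\]
It is a map of algebras and of modules, and $h\in U$ acts on $T_r$ by
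$t\mapsto\Psi_r(h_{(1)})\,t\,\Psi_r(S(h_{(2)}))$.

\begin{lemma}\label{lem:Psi}
The map $\Psi=\bigoplus_{r\in I}\Psi_r$ gives an isomorphism of algebras
$L\cong L_\cV\boxtimes\Lambda$ in $\cA$.
\end{lemma}

\begin{proof}
The module $T_r$ is the direct sum of the submodules
$\Psi_r(e)T_r\Psi_r(e')$, where $e,e'$ range over the block idempotents.
Such a summand is filtered by the modules
$e(X_r\ot Y)\ot(e'(X_r\ot Y'))^*$ with $Y,Y'\in\{\one,\Pi\}$, each pair
occurring twice. By (M2), $X_r\ot\Pi$ is the sum of $X_{p-r}\sh1$ and
projective modules outside the $r$th block. Hence the summand is
projective unless $e=e'=e_r$. In that case, its dimension is
$2p^2=\dim L_r$, and it contains $\Psi_r(L_r)$.

The projective left module $e_r(X_r\ot e_1U)$ maps onto both simple
modules of the block, so it is faithful over $e_rU$. Thus $\Psi_r$ maps
$L_r$ isomorphically onto $\Psi_r(e_r)T_r\Psi_r(e_r)$, and it maps all
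other blocks into projective summands. The semisimple blocks of $L$ are
projective. Together with Lemma~\ref{lem:principal}, this shows that $L$
is an object of $\cA$ and that $\Psi$ is invertible there.
\end{proof}

\section{Factorization of the mapping class group action}\label{sec:factor}

\subsection{Separating the two factors}
We regard $\Lambda$ as a $\oZ$-graded algebra. Its degree-zero part is
$\Lambda_0=\oC[\omega]/(\omega^2)$, with the unit $e_1$.

\begin{lemma}\label{lem:mono}
Let $T$ be a direct sum of projective modules and modules $X_t$, $t\in I$.
Then the endomorphisms
\[
u\ot x\mapsto M'u\ot M''x,\qquad x\ot u\mapsto xS(M')\ot M''u
\]
of $T\ot L_1$ and $L_1\ot T$ are the identity morphisms in $\cA$.
\end{lemma}

\begin{proof}
We can assume that $T=X_t$. In $\cA$, the map $u\mapsto M'u\ot M''e_1$
equals $\id\ot\xi$ for some $\xi\in\Lambda_0$. Taking the quantum trace
over $X_t$ gives $d_t\xi=\chi_te_1$, where $\chi_t$ is the partial quantum
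trace of $M$ over $X_t$.

The Drinfeld map is a homomorphism on the Grothendieck ring. Hence, for
$t\leq p$, $\chi_t$ is the Chebyshev polynomial of the second kind of
degree $t-1$ in $\chi_2$. But $\chi_p$ factors through the projective
module $X_p^*\ot X_p$. Thus $\chi_2e_1\in\Lambda_0$ is annihilated by a
polynomial with simple roots and is therefore a scalar. Then $\xi$ is a
scalar too, and applying $\epsilon$ gives $\xi=e_1$. The first statement
follows by composing with multiplication. The second is proved in the
same way, using $u\mapsto e_1S(M')\ot M''u$ and the other partial trace.
\end{proof}

\begin{prop}\label{prop:factor}
Under $\Psi$, we have $A=A_\cV\boxtimes A_\Lambda$,
$C=C_\cV\boxtimes C_\Lambda$, and, up to a scalar,
$B=B_\cV\boxtimes B_\Lambda$. Here $A_\Lambda,B_\Lambda,C_\Lambda$ are
given by \eqref{ABC} with $e_1v$, $(e_1\ot e_1)\kappa(v^{\pm1})$, and
$\lambda|_{L_1}$.
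\end{prop}

\begin{proof}
Multiplication factors by Lemma~\ref{lem:Psi}. Next,
$\Delta(v)=M(v\ot v)$ and Lemma~\ref{lem:mono} give
$\Psi_r(v)=\theta_r\id\boxtimes e_1v$. This settles the case of $A$.

Let $T=X_r^*\ot X_s$. The element $(\Psi_r\ot\Psi_s)\kappa(v)$ is obtained
from $\id_{X_r}\ot\id_{X_s}\in X_r\ot T\ot X_s^*$ by applying the map
\[
k_T:T\to L_1\ot T\ot L_1,\qquad
u\mapsto e_1S(v_{(1)})\ot v_{(2)}u\ot e_1v_{(3)}.
\]
This map encodes the twist of $Y^*\ot T\ot Y'$ for all $Y,Y'$ in the
principal block. Write $\theta_X$ for the twist of $X$. The ribbon axioms
give
\[
\theta_{Y^*\ot T\ot Y'}=(1\ot\br^2_{T,Y'})(\br^2_{Y^*,T}\ot1)
(1\ot\br_{Y',T})(\theta_{Y^*\ot Y'}\ot\theta_T)(1\ot\br_{Y',T}^{-1}).
\]
Hence $k_T$ is the map
$(1\ot\br_{L_1,T})\circ\bigl((e_1\ot e_1)\kappa(v)\ot\theta_T\bigr)$
followed by the two endomorphisms of Lemma~\ref{lem:mono}. These are
trivial in $\cA$, so $\kappa(v)$ factors as stated. Then so do $C$ and
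$\kappa(v^{-1})=C^{-1}(1\ot1)$.

It remains to factor $\lambda$. Because $B$ is invertible,
$\kappa(v^{-1})$ is a nondegenerate copairing, and it stays so in $\cA$.
Therefore a morphism $\varphi:L\to\one$ in $\cA$ is determined up to a
scalar by the condition $(\id\ot\varphi)\kappa(v^{-1})\in\oC1$. This
condition holds for $\lambda$ by the definition of the integral. Since the
copairing and the unit factor, $\lambda$ is the product of the solutions
of the same problem for $L_\cV$ and for $\Lambda$. The first solution is
$\lambda_\cV$: with $N_{rs}^t$ the fusion coefficients,
$d_r^{-1}\sum_{s,t}d_sN_{rs}^td_t\theta_t^{-1}=\sum_td_t^2\theta_t^{-1}$
does not depend on~$r$. Restricting to $r=1$ shows that the second is
proportional to $\lambda|_{L_1}$.
\end{proof}

\subsection{The homological factor}
We now show that the relations in $\Gamma_g$ determine the operators
on~$\Lambda$.

\begin{thm}\label{thm:stable}
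In $\cA$, there is a $\Gamma_g$-equivariant isomorphism
\[
L^{\ot g}\cong\bigoplus_{r\in I}\bigoplus_{k=0}^{2g}
\bigl(R_g(r)\ot{\textstyle\bigwedge^k}H\bigr)\ot X_r\ot\Pi^{k-g}.
\]
\end{thm}

\begin{proof}
Choose a basis $1,\omega,\psi_+,\psi_-$ of $\Lambda$ with
$\deg\psi_\pm=\pm1$. The grading and the counit force $\psi_\pm^2=0$,
$\psi_\pm\psi_\mp=\mu_\pm\omega$, and $v=1+\nu\omega$. Applying $\epsilon$
to either factor of $\kappa(v)$ gives $v$, so
\[
\kappa(v)=1\ot1+\nu(\omega\ot1+1\ot\omega)+\beta\,\omega\ot\omega
+\gamma_+\psi_+\ot\psi_-+\gamma_-\psi_-\ot\psi_+.
\]
Thus $C_\Lambda$ is unipotent. The operator $C$ is the image of $v$ in a
representation of $U$, so its Jordan blocks have size at most $2$ by (M4).
Hence $(C_\Lambda-1)^2=0$ and $\kappa(v^{-1})=2(1\ot1)-\kappa(v)$.

Normalize $\lambda(\omega)=1$ and set $t=\lambda(1)$. Then
\[
B_\Lambda(1)=(t-\nu)-(\nu t+\beta)\omega,\quad
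B_\Lambda(\omega)=1-\nu\omega,\quad
B_\Lambda(\psi_\pm)=-\gamma_\pm\mu_\mp\psi_\pm.
\]
By the last paragraph of the preceding proof, $B_\Lambda(1)\in\oC1$, so
$\beta=-\nu t$. The projective braid relation (T1) passes to each tensor
factor. Since $A_\Lambda$ is unipotent, $B_\Lambda$ has a single
eigenvalue, which is nonzero. This gives $\nu\neq0$, $t=\beta=0$, and
$\gamma_\pm\mu_\mp=\nu$. Moreover,
\begin{align*}
0=(C_\Lambda-1)^2(1\ot1)
&=\bigl(2\nu^2+\gamma_+\gamma_-(\mu_+^2+\mu_-^2)\bigr)\,\omega\ot\omega\\
&=\frac{\nu^2(\mu_++\mu_-)^2}{\mu_+\mu_-}\,\omega\ot\omega.
\end{align*}
After rescaling $\omega$, $\lambda$, and $\psi_+$, we therefore have
$\nu=1$, $\mu_\pm=\pm1$, and $\gamma_\pm=\mp1$.

Now $A_\Lambda$ sends $1$ to $1+\omega$, the operator $-B_\Lambda$ sends
$\omega$ to $\omega-1$, and both fix the other basis vectors. The nonzero
values of $C_\Lambda-1$ on the basis are
\begin{gather*}
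1\ot1\mapsto\omega\ot1+1\ot\omega-\psi_+\ot\psi_-+\psi_-\ot\psi_+,\\
1\ot\psi_\pm,\ \psi_\pm\ot1\mapsto\omega\ot\psi_\pm+\psi_\pm\ot\omega,\\
1\ot\omega,\ \omega\ot1\mapsto\omega\ot\omega,\qquad
\psi_\pm\ot\psi_\mp\mapsto\pm\omega\ot\omega.
\end{gather*}
Map the $i$th factor of $\Lambda^{\ot g}$ to $\bigwedge H$ by
\[
1\mapsto b_i,\qquad\omega\mapsto a_i,\qquad\psi_-\mapsto(-1)^i,\qquad
\psi_+\mapsto(-1)^ia_i\wedge b_i,
\]
and take the ordered exterior product. This identifies the degree-$(k-g)$
part of $\Lambda^{\ot g}$ with $\bigwedge^kH$. The three operators become
the automorphisms induced by
\[
b_i\mapsto b_i+a_i;\qquad a_i\mapsto a_i-b_i;\qquad
b_i\mapsto b_i-c_i,\quad b_{i+1}\mapsto b_{i+1}+c_i.
\]
These are the actions of the three Dehn twists on $H$.
Proposition~\ref{prop:factor} completes the proof.
\end{proof}

\section{Representations on the derived block spaces}\label{sec:blocks}

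In this section, we prove Theorem~\ref{thm:q}.

\subsection{The filtration}\label{sec:filtration}
Let $\cZ_g^n(U)=\Ext^n_U(\one,L^{\ot g})$ and
$\cI_g=\omega\triangleright L^{\ot g}\subset\cZ_g^0(U)$. The space $\cI_g$
consists of the invariants that factor through a projective module. Its
dimension is the multiplicity of the ungraded module $P_1$ as a summand of
$L^{\ot g}$.

The functors $Y\mapsto Y^U/\omega Y$ and $\Ext^n_U(\one,-)$, $n>0$, vanish
on projective modules and so descend to $\cA$. Theorem~\ref{thm:stable}
and (M5) then give an exact sequence of $\Gamma_g$ representations
\begin{equation}\label{exact}
0\to\cI_g\to\cZ_g^\bullet(U)\to R_g\ot\Phi_g^\bullet\to0.
\end{equation}
By Proposition~\ref{prop:product} and the K\"unneth formula,
$\cZ_g^\bullet=\cZ_g^\bullet(U_+)\ot\cZ_g^\bullet(U_-)$. This proves
Claim~\ref{c:filt}.

\subsection{The dimensions}
For a Laurent polynomial $f(t)$, set
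\[
\mu(f)=\frac12\sum_{\zeta^{2p}=1}\Res_{t=\zeta}\,
\frac{t^p+t^{-p}}{t^p-t^{-p}}\,\frac{f(t)}{[p]_t^2}\,\frac{dt}t.
\]
If $(t-t^{-1})f=[p]_t\sum_nh_nt^n$, integration by parts gives
$\mu(f)=\frac1{2p}\sum nh_n$, summed over $n\equiv p\pmod{2p}$. The
characters of $P_r\sh j$ and $X_p\sh j$ are
$t^{pj}[p]_t(t^{p-r}+t^{r-p})$ and $t^{pj}[p]_t$. Hence $\mu$ equals $1$
on $P_1\sh j$ with $j$ even, and it equals $0$ on all other indecomposable
projective modules. All weights of $L^{\ot g}$ are even, so $\dim\cI_g$ is
the value of $\mu$ on its projective part.

Let $g\geq2$. The character of $L^{\ot g}$ is $N^g[p]_t^{2g}$. Only
$\zeta=\pm1$ contribute to $\mu$, which takes the value $N^gp^{2g-3}$.

For a simple object $Y$ of $\cA$, the semisimple module representing
$Y\ot\Lambda$ has the same character as the projective cover of $Y$. Hence
the value of $\mu$ on the nonprojective part of $L^{\ot g}$ is the number
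of summands $\one\sh j$ with even $j$ in
$L_\cV^{\ot g}\boxtimes\Lambda^{\ot(g-1)}$. This number is
$2^{2g-3}\dim R_g$, and therefore
\[
\dim\cI_g=N^gp^{2g-3}-2^{2g-3}\dim R_g.
\]
Since $\dim\Phi^0_g=2^{2g-1}$, Claim~\ref{c:dim} follows.

\subsection{Splitting}
For $g=1$, the sequence \eqref{exact} splits by (T4), because $\cI_1$ lies
in degree~$0$.

\begin{prop}\label{prop:nonsplit}
If $N$ is odd and $g\geq2$, then \eqref{exact} does not split in
degree~$0$.
\end{prop}

\begin{proof}
Suppose that $\cI_g$ has a stable complement $\cZ'$. Choose $z\in\cZ'$
congruent to $e_{p-2}\ot e_1\ot\dots\ot e_1$ modulo $\cI_g$, and set
$z'=\nil^{\ot g}z$. Multiplication by $\nil$ is a polynomial in $A$, so
$z'\in\cZ'$.

The class of $z'$ in $R_g\ot\Phi^0_g$ is proportional to
$(\id_{X_{p-2}}\ot1\ot\dots\ot1)\ot a_1\wedge\dots\wedge a_g$, so it is an
eigenvector of $C_1$. This class is represented by a tensor product of
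central elements. It is therefore fixed by the twist $D$ around the first
handle, which acts by $v\,\triangleright$ in the first factor. Since
$\cZ'$ maps isomorphically onto the quotient, $z'$ has the same two
properties.

Let $\pi=\pi_{X_2}\ot\pi_{X_{p-1}}\ot\epsilon^{\ot(g-2)}$. By (M4), $\pi$
vanishes on the kernel of $\nil^{\ot g}$. Hence the invariant
\[
f=\pi(z)\in X_2\ot X_2^*\ot X_{p-1}\ot X_{p-1}^*
\]
is fixed by the twist of the first two factors, and the twist of the
middle two factors multiplies it by a scalar. The product of the two
quantum traces takes the value $d_2d_{p-1}$ on $f$, so $f\neq0$.

Now $X_2\ot X_2^*=\one\oplus X_3$ and $\theta_3=Q^4\neq1$. Thus $f$ is a
multiple of $\id\ot\id$. It follows that the twist is a scalar on
$X_2^*\ot X_{p-1}=X_{p-2}\oplus X_p$. This is false, because
$\theta_{p-2}/\theta_p=Q^2$.
\end{proof}

Suppose that the map in Claim~\ref{c:split} has a section in degree $n$.
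Let $Y=R_g^+\ot\Phi_g^n$, which is nonzero. Passing to bidegree $(n,0)$
and projecting the first factor onto $Y$ gives a section of
$Y\ot\cZ_g^0(U_-)\to Y\ot R_g^-\ot\Phi_g^0$. Its partial trace over $Y$,
divided by $\dim Y$, splits \eqref{exact} for $U_-$. For $g\geq2$, this
contradicts Proposition~\ref{prop:nonsplit}. Theorem~\ref{thm:q} is
proved.

\section{Comparison with the conformal blocks of the
$W$-algebra}\label{sec:cft}

\subsection{Genus one}
Let $\mathfrak A$ be the Zhu algebra of $\W$ and $[T]$ the class of the
conformal vector. We use the following results. The first two are from
\cite{AM,TW}, as summarized in \cite[Sec.~3]{Na}, and the third is part of
the description of the projective covers in \cite{Na}.
\begin{enumerate}
\item[(W1)] The simple $\W$-modules are the minimal-model modules and the
modules $\mathcal X^\pm_{r,s}$, $1\leq r\leq p_+$, $1\leq s\leq p_-$.
Their lowest weights are pairwise distinct.
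\item[(W2)] The center of $\mathfrak A$ is generated by $[T]$ and has
dimension $\frac12(3p_+-1)(3p_--1)$. The lowest weight of
$\mathcal X^\pm_{r,s}$ is a root of multiplicity at most $2$ of the
minimal polynomial of $[T]$.
\item[(W3)] A simple module occurs at most three times in its projective
cover, unless it is $\mathcal X^\pm_{r,s}$ with $r<p_+$ and $s<p_-$. In
that case, it occurs four times, and $L_0$ has a Jordan block of size $3$
on the cover.
\end{enumerate}

\begin{lemma}\label{lem:Zhu}
The symmetric linear functionals on $\mathfrak A$ form a space of
dimension $\frac12(3p_+-1)(3p_--1)$.
\end{lemma}

\begin{proof}
By (W1), the block of $\mathfrak A$ belonging to a simple module
$\mathcal X$ is a matrix algebra over a local algebra $\mathfrak R$. Induce
the indecomposable projective module of this block to a $\W$-module
$\mathcal M$. Then $\mathcal M$ is a quotient of the projective cover of
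$\mathcal X$, and it contains $\mathcal X$ with multiplicity
$\dim\mathfrak R$.

In the exceptional case of (W3), the square of the nilpotent part of $L_0$
is a nonzero endomorphism of the cover. It vanishes on $\mathcal M$ by
(W2), so the kernel of the map onto $\mathcal M$ has a composition factor
$\mathcal X$. Thus $\dim\mathfrak R\leq3$ in all cases. A local algebra of
dimension at most $3$ is commutative. Hence $\mathfrak A$ is Morita
equivalent to its center, and (W2) gives the result.
\end{proof}

A torus amplitude has an expansion $\sum S_{j,h}(u)\tau^jq^{h-c/24}$,
$u\in\W$, where $j$ is bounded and $h$ lies in finitely many sets
$h_i+\oZ_{\geq0}$. For an exponent $h$ with the smallest real part,
$S_{0,h}$ is a symmetric functional on $\mathfrak A$, and $S_{j,h}(u)$ is a
nonzero multiple of $S_{0,h}(([T]-h)^ju)$ \cite{Zhu,Mi,AN}. Filter $\CB_1$
by the leading exponent. The graded piece at $h$ then embeds in the space
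of symmetric functionals on which $[T]$ has the generalized eigenvalue
$h$. By Lemma~\ref{lem:Zhu}, $\dim\CB_1\leq\dim\cZ_{\mathrm{cft}}$.

Evaluation on the vacuum is $SL(2,\oZ)$-equivariant, and its image contains
all irreducible characters. The image therefore contains
$\cZ_{\mathrm{cft}}$. This proves Claim~\ref{c:one} of
Theorem~\ref{thm:cft}.

\subsection{Two lemmas at odd roots of unity}
Here $N=p$ is odd. Set $\Xi=(A_sB_sA_s)^2\in GL(L)$.

\begin{lemma}\label{lem:Xi}
The cointegral $\omega$ is not an eigenvector of $\Xi$.
\end{lemma}

\begin{proof}
By (T4), the center of $U$ is $\cI_1\oplus\cZ'$ with $\cZ'\cong R_1\ot H$.
Elements of $\cI_1$ act by zero on nonprojective simple modules, so
$\nil\cI_1=0$. Thus $A$ and $B$ are semisimple on $\cI_1$, and
$\Xi=(ABA)^2$ there. On $\cZ'$, passing to the semisimple parts removes
the action on $H$, where $(ABA)^2$ acts by $-1$. Thus $\Xi=-(ABA)^2$ on
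$\cZ'$. By (T4) again, $\cI_1$ and $\cZ'$ are the two eigenspaces of $\Xi$
in the center.

We have $\omega\notin\cI_1$ because $\lambda(\omega)\neq0$. If
$\omega\in\cZ'$, then $\omega\in\nil\cZ'$, since the kernel and the image
of $\nil$ on $\cZ'$ coincide. Then $\omega$ is proportional to $\nil e_1$.
But these two elements have different annihilators by (M4).
\end{proof}

\begin{lemma}\label{lem:strands}
Let $Y_1,\dots,Y_n$ be nontrivial simple $U$-modules with twist $1$. Let
$\cS\subset Y_1\ot\dots\ot Y_n$ be a nonzero subspace stable under pure
braids, on which every full twist of two strands acts unipotently. Then
$n\leq2p-3$. If $p$ is a prime power, then $n\leq2$.
\end{lemma}

\begin{proof}
Write $Y_i=X_{r_i}$. Then $r_i^2\equiv1\pmod p$ and $2\leq r_i\leq p-1$.
For each ordering $\sigma$ of the factors, let $\cS_\sigma$ be the image of
$\cS$ under a braid that produces this ordering. It does not depend on the
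braid. A function $m$ that assigns a weight $m(i)$ of $Y_i$ to each $i$
labels a basis vector of the tensor product. Let $\Omega_\sigma$ be the set
of those $m$ that occur in some vector of $\cS_\sigma$. Choose
$m\in\bigcup_\sigma\Omega_\sigma$ with $\sum_im(i)^2$ maximal.

Let $i,j$ be adjacent in $\sigma$, and let $\sigma'$ be obtained by
exchanging them. Consider a line on which $m(i)+m(j)$ and all the other
weights are fixed. Both $\br$ and $\br^{-1}$ map $\cS_\sigma$ onto
$\cS_{\sigma'}$, and they preserve such lines. By the form of the
$R$-matrix, both are triangular with nonzero diagonal entries. One of them
can only raise the weight in $Y_i$, and the other can only lower it. Hence
$\Omega_\sigma$ and $\Omega_{\sigma'}$ have the same two extreme points on
each line. By strict convexity, the chosen $m$ is extreme on every line
through it. It follows that $m\in\Omega_\sigma$ for all~$\sigma$.

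Suppose that $m(i)=m(j)=a$ with $i\neq j$, and make $i,j$ adjacent. Now $m$
is the strict minimum of the sum of squares on its line. It is therefore
the only point of $\Omega_\sigma$ or $\Omega_{\sigma'}$ on that line. Let
$u\in Y_i$ and $u'\in Y_j$ be the vectors of weight $a$. Then
$\br^{\pm1}(u\ot u')$ are multiples of $u'\ot u$, which forces
\[
Eu\ot Fu'=0=Fu\ot Eu'.
\]
Neither vector is annihilated by both $E$ and $F$. So both are highest or
both are lowest, and $a=\pm(r_i-1)$. The double braiding multiplies
$u\ot u'$ by $Q^{a^2}$, and unipotence gives $(r_i-1)^2\equiv0\pmod p$.
Together with $r_i^2\equiv1$, this gives $r_i\equiv1\pmod p$, a
contradiction. Hence the $m(i)$ are distinct integers in $[2-p,p-2]$, and
$n\leq2p-3$.

If $p$ is a prime power, then every $Y_i$ is $X=X_{p-1}$. By (M2), the twist
has the eigenvalue $1$ only on the trivial summand $\oC\iota$ of $X\ot X$.
The tensor $\iota$ has rank $p-1\geq2$, so
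$(\oC\iota\ot X)\cap(X\ot\oC\iota)=0$. Hence $n\leq2$.
\end{proof}

\subsection{Higher genus}
We now prove Claim~\ref{c:higher} of Theorem~\ref{thm:cft}. Its hypotheses
imply that $g\geq3$.

The surjection $\W\to\Vir$ preserves the conformal vector. Pulling back
along it makes the conformal blocks of $\Vir$ a subrepresentation of
$\CB_g$. These blocks form a modular functor that extends to a TQFT
\cite{DGT2,DW}. Let $z\neq0$ be the vector that this TQFT assigns to the
handlebody. The line $\oC z$ is $\mathcal H$-stable. Also, $z$ is glued
from $g$ torus blocks, so under $A_i$ and $B_i$ it generates a subquotient
of $R_{\min}$.

Suppose that $\CB_g$ embeds projectively in $\g^{\ot g}$. We then obtain a
vector
\[
z\in L_+^{\ot g}\ot L_-^{\ot g}
\]
with the same two properties. Let $\cS\subset L_-^{\ot g}$ be spanned by the
contractions of $z$ with linear functionals on $L_+^{\ot g}$. Let
$\cS_i\subset L_-$ be the smallest subspaces such that
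$\cS\subset\cS_1\ot\dots\ot\cS_g$. Fix an integer $\ell$ with
$\ell\equiv0\pmod{4p_+}$ and $\ell\equiv1\pmod{p_-}$.

\subsubsection{The twists in $G$ are unipotent on $\cS$}
With the normalization in (T2), $\mathcal H$ acts on $z$ by a character.
Twists along nonseparating meridians are conjugate in $\mathcal H$, so the
character takes the same value $\theta$ on all of them. Apply the lantern
relation to three holes on three different handles. All seven curves are
nonseparating, so $\theta^3=\theta^4$ and $\theta=1$. A curve around the
two holes of one handle lies in a lantern whose other six curves are
nonseparating. Hence $G$ fixes $z$.

It follows that $\cS$ is $G$-stable and that each $\cS_i$ is $A$-stable. A
twist in $G$ acts as $D_+\ot D_-$. By (T3), the eigenvalues of $D_+$ are
$4p_+$th roots of unity, and those of $D_-$ are $p_-$th roots of unity.
Thus $z$ is fixed by $(D_+\ot D_-)_s^\ell=1\ot(D_-)_s$, and $D_-$ is
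unipotent on~$\cS$.

\subsubsection{The spaces $\cS_i$ do not contain $\omega$}
On $R_{\min}\cong R_1^+\ot R_1^-$, the operators $A^\ell$ and $B^\ell$ are
proportional to $1\ot A$ and $1\ot B$. Hence $(A^\ell B^\ell A^\ell)^2$ is
a scalar there. On the subspace generated by $z$ under $A_i$ and $B_i$,
these two operators are semisimple. Their $\ell$th powers therefore agree
there, up to scalars, with $A_s$ and $B_s$ acting in the $i$th copy of
$L_-$. So $z$ is an eigenvector of $\Xi$ acting in that copy, and $\cS_i$
lies in an eigenspace of $\Xi$. By Lemma~\ref{lem:Xi},
$\omega\notin\cS_i$.

\subsubsection{The leading term of $\cS$}
Let $J$ be the radical of $U_-$, and let $J'$ be the common annihilator of
the nontrivial simple modules. Refine
\[
0\subset\oC\omega\subset J\subset J'\subset U_-
\]
to a composition series of bimodules. By (M3), the trivial bimodule occurs
exactly twice, as $\oC\omega$ and as $J'/J$. By (M4), for $x\in J'$ the
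element $\nil x$ is a fixed nonzero multiple of $\epsilon(x)\omega$. The
space $\cS_i$ is stable under $\nil$ and does not contain $\omega$. Hence
$\cS_i\cap J'\subset J$. Thus the associated graded space of $\cS_i$ meets
neither of the two trivial factors.

Filter $L_-^{\ot g}$ lexicographically using this series in each factor.
The associated graded space of $\bigotimes_i\cS_i$ is the tensor product of
those of the $\cS_i$. Therefore $\cS$ has a nonzero graded piece in some
$\bigotimes_{i=1}^g(Y_i\ot Y_i'^{\,*})$, where for each $i$ the modules
$Y_i,Y_i'$ are simple and not both trivial. This piece is $G$-stable, and
all twists in $G$ are unipotent on it. In particular, all the $Y_i$ and
$Y_i'$ have twist~$1$.

Deleting the trivial factors leaves a subspace that satisfies the
hypotheses of Lemma~\ref{lem:strands} with $n\geq g$. Hence
$g\leq2p_--3$, and $g\leq2$ if $p_-$ is a prime power. This contradicts the
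assumption on $g$ and completes the proof of Theorem~\ref{thm:cft}.

\section{Conclusions}
The constituents of the decomposition in \cite{FGST} have counterparts in
every genus and degree, but the decomposition is direct only on the torus.
The equivalence with conformal blocks holds for all torus amplitudes, and
for each model it fails in all but finitely many genera. We have not
decided the equivalence for $g=2$, nor for $3\leq g<2p_--2$ when neither
$p_+$ nor $p_-$ is a power of an odd prime. We also leave open whether
$\CB_g$ and $\cZ_g^0$ have the same composition factors, which
Theorem~\ref{thm:cft} does not exclude.

\appendix
\section{Proof of Proposition~\ref{prop:product}}

We use the generators $e_\pm,f_\pm,K$ of \cite[Sec.~2.1]{FGST}, with
$K_\pm=K^{p_\mp}$ and $\mathfrak q=e^{i\pi/2p_+p_-}$. Evaluating the Gauss
sum in the formula of \cite[Sec.~4.3]{FGST} puts the ribbon element in the
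form
\begin{equation}\label{vg}
K_+K_-^{-1}\sum_{m,n}\alpha_m(Q_+)\alpha_n(Q_-)\,
f_+^mK_+^{-m}\,e_-^nK_-^n\,\mathsf G\,e_+^mf_-^n,
\end{equation}
where $\mathsf G$ takes the value $\mathfrak q^{a^2}$ at
$K=\mathfrak q^{2a}$. The substitution $e_\pm\leftrightarrow f_\mp$,
$K\mapsto K^{-1}$ exchanges $p_+$ and $p_-$ and respects the Hopf structure
and \eqref{vg}. This justifies taking $p_-$ odd.

The element $k=K^{p_+p_-}$ is central and group-like, and $k^2=1$. The
elements $e_+,f_+,K_+$ generate the Hopf subalgebra $U_+$, which contains
$k=K_+^{p_+}$. The elements
\[
E=f_-,\qquad F=(-1)^{p_+}ke_-,\qquad K'=kK_-^{-1}
\]
commute with $U_+$ and satisfy the relations of $U_-$. Together with $U_+$,
they generate $\g$. Comparing dimensions gives $\g=U_+\ot U_-$ as an
augmented algebra.

Let $|x|$ be half the weight of a homogeneous $x\in U_-$. Checking on the
generators shows that
\[
\Delta_\g(x)=k^{|x_{(2)}|}x_{(1)}\ot x_{(2)},\qquad S_\g(x)=k^{|x|}S(x),
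\]
where the right-hand sides refer to the Hopf structure of $U_-$. The powers
of $k$ cancel in the adjoint action, and $k$ acts trivially on the adjoint
module. Hence $\g^{\ot g}=L_+^{\ot g}\ot L_-^{\ot g}$. The same formulas give
$\kappa_\g(x)=\kappa(x)$ for $x\in U_-$ of weight zero. They also show that
$\lambda_+\ot\lambda_-$ is a left integral of $\g$, because $\lambda_-$ is
supported in weight zero.

It remains to show that \eqref{vg} equals $v_+v_-$. Write $a=p_-x+2p_+y$. At
$K=\mathfrak q^{2a}$, we have
\[
K_+=Q_+^x,\qquad K'=Q_-^{-2y},\qquad
\mathfrak q^{a^2}=Q_+^{x^2/2}Q_-^{2y^2}.
\]
So $\mathsf G$ is the product of the elements $\mathsf G$ of $U_+$ and $U_-$.
In addition,
\[
K_+K_-^{-1}=K_+^{1+p_+}K',\qquad
\alpha_n(Q_-)\,e_-^nK_-^n=\alpha_n\bigl((-1)^{p_+}Q_-\bigr)F^nK'^{\,-n}.
\]
Comparison with \eqref{v} finishes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AM} D.~Adamovi\'c and A.~Milas, \textit{The structure of Zhu's
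algebras for certain $W$-algebras}, arXiv:1006.5134.

\bibitem{An} J.E.~Andersen, \textit{Mapping class groups do not have
Kazhdan's property (T) in genus one through four}, arXiv:0706.2184.

\bibitem{AN} Y.~Arike and K.~Nagatomo, \textit{Some remarks on
pseudo-trace functions for orbifold models associated with symplectic
fermions}, Internat. J. Math. 24 (2013).

\bibitem{BD1} A.~Beliakova and M.~De Renzi, \textit{Kerler--Lyubashenko
functors on 4-dimensional 2-handlebodies}, arXiv:2105.02789.

\bibitem{BD2} A.~Beliakova and M.~De Renzi, \textit{Refined
Bobtcheva--Messia invariants of 4-dimensional 2-handlebodies},
arXiv:2205.11385.

\bibitem{CKS} Q.~Chen, S.~Kuppum, and P.~Srinivasan, \textit{On the
relation between the WRT invariant and the Hennings invariant},
arXiv:0709.2318.

\bibitem{CGP} F.~Costantino, N.~Geer, and B.~Patureau-Mirand, \textit{Some
remarks on the unrolled quantum group of $s\ell(2)$}, J. Pure Appl. Algebra
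219 (2015).

\bibitem{DGT1} C.~Damiolini, A.~Gibney, and N.~Tarasca, \textit{Conformal
blocks from vertex algebras and their connections on
$\overline{\mathcal M}_{g,n}$}, Geom. Topol. 25 (2021).

\bibitem{DGT2} C.~Damiolini, A.~Gibney, and N.~Tarasca, \textit{On
factorization and vector bundles of conformal blocks from vertex algebras},
Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem{DW} C.~Damiolini and L.~Woike, \textit{Modular functors from
conformal blocks of rational vertex operator algebras}, arXiv preprint
(2025).

\bibitem{DM} M.~De Renzi and J.~Martel, \textit{Homological construction of
quantum representations of mapping class groups}, arXiv:2212.10940.

\bibitem{FGST} B.L.~Feigin, A.M.~Gainutdinov, A.M.~Semikhatov, and
I.Yu.~Tipunin, \textit{Kazhdan--Lusztig-dual quantum group for logarithmic
extensions of Virasoro minimal models}, arXiv:math/0606506.

\bibitem{FGST1} \bysame, \textit{Modular group representations and fusion
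in logarithmic conformal field theories and in the quantum group center},
Comm. Math. Phys. 265 (2006) 47--93.

\bibitem{FGST2} \bysame, \textit{Kazhdan--Lusztig correspondence for the
representation category of the triplet $W$-algebra in logarithmic CFT},
Theor. Math. Phys. 148 (2006).

\bibitem{FGST3} \bysame, \textit{Logarithmic extensions of minimal models:
characters and modular transformations}, Nucl. Phys. B757 (2006).

\bibitem{Ke1} T.~Kerler, \textit{Mapping class group actions on quantum
doubles}, arXiv:hep-th/9402017.

\bibitem{Ke2} T.~Kerler, \textit{On the connectivity of cobordisms and
half-projective TQFT's}, arXiv:q-alg/9603017.

\bibitem{Ke3} T.~Kerler, \textit{Homology TQFT's and the
Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and
skein theory}, arXiv:math/0008204.

\bibitem{KS} H.~Kondo and Y.~Saito, \textit{Indecomposable decomposition of
tensor products of modules over the restricted quantum universal enveloping
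algebra associated to $s\ell_2$}, J. Algebra 330 (2011).

\bibitem{LQ} A.~Lachowska and Y.~Qi, \textit{Remarks on the derived center
of small quantum groups}, arXiv:1912.08783.

\bibitem{LMSS} S.~Lentner, S.N.~Mierach, C.~Schweigert, and
Y.~Sommerh\"auser, \textit{Hochschild cohomology, modular tensor
categories, and mapping class groups}, arXiv:2003.06527.

\bibitem{Ly} V.~Lyubashenko, \textit{Invariants of 3-manifolds and
projective representations of mapping class groups via quantum groups at
roots of unity}, Comm. Math. Phys. 172 (1995).

\bibitem{Mi} M.~Miyamoto, \textit{Modular invariance of vertex operator
algebras satisfying $C_2$-cofiniteness}, Duke Math. J. 122 (2004).

\bibitem{Na} H.~Nakano, \textit{Projective covers of the simple modules for
the triplet $W$-algebra $\mathcal W_{p_+,p_-}$}, arXiv:2305.12448.

\bibitem{Os} V.~Ostrik, \textit{Decomposition of the adjoint representation
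of the small quantum $s\ell_2$}, Comm. Math. Phys. 186 (1997).

\bibitem{TW} A.~Tsuchiya and S.~Wood, \textit{On the extended $W$-algebra
of type $s\ell_2$ at positive rational level}, arXiv:1302.6435.

\bibitem{Zhu} Y.~Zhu, \textit{Modular invariance of characters of vertex
operator algebras}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}
\end{document}
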